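\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ev}{\mathcal E_{\mathrm{val}}}
\newcommand{\Ee}{\mathcal E_{\mathrm{edge}}}
\newcommand{\El}{\mathcal E_{L^1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fourier reconstruction of piecewise smooth functions with intersecting and touching edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

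\begin{abstract}
It has been conjectured that a piecewise smooth function of several variables, together with its edges, can be recovered from its Fourier coefficients of order at most $M$ as accurately as a smooth function. We show that the answer depends on the geometry of the edges. In the absence of cusps the conjectured accuracy is attained in every dimension, including at corners, crossings and junctions. If a continuity region has a cusp, the conjecture is false, even when the edges are known in advance.

We then determine how much is lost. For $K$ edges touching with contact order $a$ we find the best possible accuracy up to constant factors, for exact and for noisy data. With $C^d$ pieces and exact data, its order is
\[
\Bigl(\frac{\sqrt a+\sqrt K}{1+\sqrt{aK}}\Bigr)^{2}d+O(1).
\]
For an ordinary tangency of two edges this is eight ninths of the classical order.
\end{abstract}

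\maketitle

\section{Introduction}

Let $f$ be a real function on the torus $\T^n=\R^n/2\pi\mathbb Z^n$, and suppose that we wish to recover it from the numbers
\[
c_k(f)=(2\pi)^{-n}\int_{\T^n}f(z)e^{-\imath k\cdot z}\,dz,\qquad |k|\le M .
\]
If $f\in C^d$, a de la Vall\'ee Poussin mean does so with error $O(M^{-d})$. Now let $f$ be $C^d$ only between some unknown $C^{d+1}$ hypersurfaces, its \emph{edges}. We say that a reconstruction has \emph{classical accuracy} if it finds the edges with error $O(M^{-d-1})$, and the values of $f$ with error $O(M^{-d})$ outside an $O(M^{-d-1})$-neighborhood of the edges. Neither order can be improved.

Following the work of Eckhoff \cite{Eck}, Batenkov, Sarig and Yomdin \cite{BSY} conjectured that piecewise smooth functions of one or several variables can be reconstructed, by a nonlinear procedure, with the accuracy of the smooth case. The conjecture does not say which edge sets are admissible. In one variable this hardly matters, since the jumps of a given function are well separated at scale $1/M$ once $M$ is large. In several variables edges may meet, and near the meeting points they are not separated for any $M$. So the question is: \emph{``For which edge sets is classical accuracy attainable, and what is the best accuracy for the others?''}

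In one variable, the treatment of known jumps and the detection of unknown ones are surveyed in \cite{GS,Tad}. Batenkov and Yomdin \cite{BY} attained half of the conjectured order, and Batenkov \cite{Bat} attained the full order. (These papers measure smoothness by the decay of Fourier coefficients, and their $d+1$ corresponds to our $d$.) In two variables, Ongie and Jacob \cite{OJ} recover piecewise constant functions whose edges are zero sets of trigonometric polynomials. Levin \cite{Lev} fits splines to the pieces and to the edge, with error bounds that involve an unestimated stability constant. The result closest to ours is due to Levinov, Yomdin and Batenkov \cite{LYB}. For one edge which is a smooth graph, they obtain the univariate rates in $N$ from the coefficients with $|k_1|\le M$, $|k_2|\le N$, provided $N^2\le M$. In terms of the bandwidth $M$, this is half of the classical order.

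Our main results hold in every dimension $n\ge2$ and are as follows.
\begin{enumerate}
\item If the edges form no cusps, classical accuracy is attained uniformly up to all corners, crossings and junctions. The reconstruction is Lipschitz stable with respect to noise (Theorem \ref{thm:free} and Corollary \ref{cor:alg}).
\item A cusp of a continuity region destroys classical accuracy (Theorem \ref{thm:cusp}). The conjecture fails even for individual functions: every procedure misses the classical order on some function whose edges are two given touching spheres (Theorem \ref{thm:balls}).
\item Let $K$ unknown edges with comparable gaps touch with contact order $a\le d$. Then the best possible accuracy for the values of $f$ is of the exact order $M^{-\gamma}$, where
\[
\gamma=\min_{0\le m<d}\frac{(d+N_m)\,e_m}{e_m+N_m},\qquad
e_m=m+\frac{d-m}{a},\quad N_m=K+(K-1)(m+1).
\]
There are similar formulas for the edges, for the $L^1$ error, and for noisy data. With exact data, all three orders equal
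\[
\theta(a,K)\,d+O(1),\qquad \theta(a,K)=\Bigl(\frac{\sqrt a+\sqrt K}{1+\sqrt{aK}}\Bigr)^2<1
\]
(Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:orders}).
\end{enumerate}

The exponent results from two competing effects. In a layer of width $w\ll1/M$, the part of $f$ which has degree $m$ across the layer is seen by the data with attenuation $(Mw)^{N_m}$. This is analogous to the ill-conditioning of clustered point sources \cite{Don,DN,BGY}, and our lower bounds use the moment matching familiar from that subject. On the other hand, this part of $f$ has $d-m$ derivatives along the layer, so it can be extrapolated from places where the layer is wider. For each $m$ the two effects balance at a different width.

Section \ref{sec:classes} defines the classes and the reconstruction. Section \ref{sec:slice} proves the basic estimate on a single line; the idea of working line by line is taken from \cite{LYB}. Sections \ref{sec:free} and \ref{sec:touch} contain the upper bounds, and Section \ref{sec:lower} the lower bounds. They are combined in Section \ref{sec:final}.

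\subsection{Notation}
\begin{itemize}
\item $n\ge2$ and $d\ge1$ are integers, and $h=1/M$. Points are written $z=(x,y)$ or $Z=(X,Y)$ in $\R^{n-1}\times\R$. We put $\br Z=1+|Z|$, and $B_r(z)$ is an open ball.
\item $\|\cdot\|_{C^d}$ is the largest supremum, over the whole space, of a derivative of order at most $d$. Functions on $\T^n$ are regarded as periodic. Statements about values of discontinuous functions hold almost everywhere. The \emph{spectrum} of a function is the support of its Fourier transform.
\item $c,C$ are positive constants depending only on the parameters of the class and on the windows. The sign $\asymp$ means equality up to such constants.
\item $\Psi$ is a fixed real, even Schwartz function with $\widehat\Psi=1$ on $B_{1/2}(0)$ and spectrum in $B_1(0)$. We put $V_Mv(z)=\int v(z+hZ)\Psi(Z)\,dZ$. Thus $V_Mv$ depends only on the $c_k(v)$ with $|k|\le M$, while $V_{2M}$ preserves these coefficients.
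\item $v^*(z)=\sup_Z|v(z+hZ)|\br Z^{-d-1}$. Clearly
\begin{equation}\label{eq:temp}
v^*(z+hZ)\le\br Z^{d+1}v^*(z).
\end{equation}
\item $\|v\|_M=\inf\{\|e\|_\infty:\ c_k(e)=c_k(v)\text{ for }|k|\le M\}$. Note that $(V_Mv)^*\le C\|v\|_M$.
\end{itemize}

\section{The classes and the reconstruction method}\label{sec:classes}

All our assumptions are local. They concern a \emph{window} $W\Subset(-\pi,\pi)^n$, which is a ball or a cylinder, and errors are measured in a smaller window $W'\Subset W$. Outside $W$ the function only has to be bounded. Global statements follow by covering $\T^n$ with finitely many translated windows. All a-priori bounds are collected in one number $A\ge1$.

\begin{defn}
The class $PC(d,A)$ consists of the functions $f$ with $\|f\|_\infty\le A$ which have the following description. There are at most $A$ functions $\rho_i$ with $\|\rho_i\|_{C^{d+1}}\le A$, and for each sign vector $\sigma$ there is a \emph{piece} $f_\sigma$ with $\|f_\sigma\|_{C^d}\le A$, such that:
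\begin{itemize}
\item[(P1)] $|\rho_i|+|\nabla\rho_i|\ge1/A$ in $W$, and the hypersurfaces $S_i=W\cap\{\rho_i=0\}$ intersect pairwise in sets of zero $(n-1)$-dimensional measure;
\item[(P2)] $f=f_\sigma$ in the \emph{chamber} $\Omega_\sigma=\{z\in W:\sigma_i\rho_i(z)>0\text{ for all }i\}$;
\item[(P3)] if $z$ lies on exactly one $S_i$, between chambers $\Omega_\sigma$ and $\Omega_{\sigma'}$, then either $f_\sigma\equiv f_{\sigma'}$ or $|f_\sigma(z)-f_{\sigma'}(z)|\ge1/A$.
\end{itemize}
In the last case $z$ is a \emph{regular edge point}. The \emph{edge set} $\Sigma(f)$ is the closure in $W$ of the set of such points. It is contained in $S(f)=\bigcup S_i$. The \emph{cusp-free} class $PC_0(d,A)$ is defined by one more condition:
\begin{itemize}
\item[(P4)] for each $z\in\Omega_\sigma$ there is a unit vector $v$ such that $\sigma_i\partial_v\rho_i(z)\ge1/A$ whenever $|\rho_i(z)|\le1/A$.
\end{itemize}
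\end{defn}

A closed set of zero $(n-1)$-dimensional measure does not disconnect a domain. Hence $f$ coincides with a single piece on every connected open subset of $W\setminus\Sigma(f)$.

\begin{rem}\label{rem:cusp}
We say that a chamber has a \emph{cusp} at a point $z\in W$ of its closure if its Lebesgue density at $z$ is zero. This density is the relative solid angle of the open cone
\[
\{v:\ \sigma_i\partial_v\rho_i(z)>0\text{ whenever }\rho_i(z)=0\}.
\]
So (P4) excludes cusps. Conversely, if there are no cusps, then (P4) holds on every smaller window once $A$ is large enough. Otherwise, take points $z_j$ of one chamber at which it fails with $A=A_j\to\infty$, and which converge to some $z$. A unit vector in the cone at $z$ gives a contradiction.
\end{rem}

\begin{example}
The function need not jump across all of $S_i$. Therefore the cusp-free classes contain the functions which are smooth on the cells of any finite polyhedral partition, or of its image under a $C^{d+1}$ diffeomorphism, and have nonvanishing jumps. They also cover transversally overlapping smooth bodies and, locally, planar networks of arcs which meet with distinct tangent lines.
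\end{example}

For touching edges we take $W=\{|x|<2,\ |y|<2\}$ and $W'=\{|x|<1,\ |y|<3/2\}$.

\begin{defn}
Let $K\ge2$, and let $a$ be even with $2\le a\le d$. The class $TC(d,K,a,A)$ consists of the functions with $\|f\|_\infty\le A$ which are given in $W$ by
\begin{equation}\label{eq:sheets}
f=f_0+\sum_{i=1}^K(f_i-f_{i-1})\one_{y>\xi_i(x)},\qquad \|f_i\|_{C^d},\ \|\xi_i\|_{C^{d+1}}\le A .
\end{equation}
With $w=\xi_K-\xi_1$, we require for $|x|<2$ that:
\begin{itemize}
\item[(T1)] $-1<\xi_1\le\dots\le\xi_K<1$, and $|f_i-f_{i-1}|\ge1/A$ on the graph of $\xi_i$;
\item[(T2)] $\xi_{i+1}-\xi_i\ge w/A$;
\item[(T3)] $\max_{|\alpha|\le a}|\partial^\alpha w|\ge1/A$.
\end{itemize}
\end{defn}

Condition (T2) says that the gaps are comparable, and it is automatic for $K=2$. Condition (T3) says that the contact order is at most $a$; the order of a zero of $w\ge0$ is necessarily even. The contact set is unknown, and the edges may also come arbitrarily close without touching.

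For $f,g$ in this class, with edges $\xi_i$ and $\xi_i'$, we put
\[
\Ee=\max_i\sup_{|x|<1}|\xi_i-\xi_i'|,\qquad \El=\|f-g\|_{L^1(W')}.
\]
We let $\Ev$ be the supremum of $|f-g|$ over the points of $W'$ which do not lie between $\xi_i$ and $\xi_i'$ for any $i$.

By \emph{data with noise level $\eps$} we mean the numbers $c_k(f+e)$, $|k|\le M$, where $\|e\|_\infty\le\eps$. Any member $g$ of the class which is consistent with the data satisfies $\|f-g\|_M\le2\eps$. Conversely, two members with $\|f-g\|_M\le\eps$ can produce the same data. So the best possible accuracy is determined by the largest error between two such members, and it is attained, up to a constant, by choosing any consistent $g$. In the cusp-free case a local search of polynomial size is enough. It is in the spirit of the local best fits used for cell averages in \cite{CMS}.

\begin{algorithm}\label{alg}
Let $f\in PC_0(d,A)$, and let the data have noise level $\eps$. Fix an $h$-net of $O(M^n)$ points in $W'$. For each point $z_0$ of the net:
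\begin{enumerate}
\item Group the members of $PC_0(d,A)$ by the number of hypersurfaces and by the Taylor coefficients at $z_0$ of the $\rho_i$ (of order $\le d$) and of the pieces (of order $<d$), rounded to multiples of $h^{d+1}$. Tabulate one member of each group. The table has $M^{O(1)}$ entries and does not depend on the data.
\item Find an entry $g$ which minimizes $(V_M(f+e-g))^*(z_0)$ to within $h^d$.
\item Use $g$ as the reconstruction at the points for which $z_0$ is the nearest point of the net.
\end{enumerate}
\end{algorithm}

\section{Resolving a single slice}\label{sec:slice}

In this section we work in an arbitrary orthonormal coordinate system, and
\begin{equation}\label{eq:u}
u=b_0+\sum_{i=1}^Lb_i\one_{y>\xi_i(x)}\quad\text{on }\R^n,\qquad \|b_i\|_{C^d},\ \|\xi_i\|_{C^{d+1}}\le A .
\end{equation}
We assume no separation of the edges and no lower bound on the jumps. We shall show that the low frequencies of $u$ control all its averages at scale $h$ along every vertical line.

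The first step removes the averaging in $x$. Put $\kappa=1/(8nA)$. Fix an even Schwartz function $\psi$ on $\R^{n-1}$, with spectrum in $\{|\omega|\le1/4\}$ and with $\widehat\psi=1$ near $\{|\omega|\le1/8\}$.

\begin{lem}\label{lem:slice}
Let $\varphi$ be a Schwartz function with spectrum in $[-\kappa,\kappa]$. Then for all $z_0=(x_0,y_0)$,
\[
\Bigl|\int u(z_0+hZ)\psi(X)\varphi(Y)\,dZ-\int u(x_0,y_0+hY)\varphi(Y)\,dY\Bigr|\le C_\varphi h^d .
\]
\end{lem}

\begin{proof}
Put $G(X)=\int u(z_0+hZ)\varphi(Y)\,dY$. It is enough to find $G_0$ of polynomial growth, with spectrum in $\{|\omega|\le1/8\}$, such that $|G-G_0|\le Ch^d\br X^C$. Indeed, such a function satisfies $\int G_0\psi=G_0(0)$.

For the term $b_0$, take the Taylor polynomial in $X$. For a term $b\one_{y>\xi}$, write
\[
\frac{\xi(x_0+hX)-y_0}h=Y_0+\nabla\xi(x_0)\cdot X+\zeta(X),\qquad Y_0=\frac{\xi(x_0)-y_0}h .
\]
Here $\zeta=\zeta_0+O(h^d|X|^{d+1})$, where $\zeta_0$ is a polynomial with $|\zeta_0|\le Ch\br X^d$. With $B(x,t)=b(x,\xi(x)+ht)$ we have
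\[
G(X)=\int_0^\infty B(x_0+hX,t)\,\varphi\bigl(t+Y_0+\nabla\xi(x_0)\cdot X+\zeta(X)\bigr)\,dt .
\]
Replace $B$ by its Taylor polynomial of degree $d-1$ in $X$. The error is $O(h^d|X|^d)$, uniformly in $t$. Then replace $\varphi(\cdot+\zeta)$ by $\sum_{j<d}\varphi^{(j)}\zeta_0^j/j!$. The error has $L^1$ norm $O(|\zeta-\zeta_0|+|\zeta_0|^d)$.

The resulting function $G_0$ is as close to $G$ as required. It is a finite sum of polynomials multiplied by functions $\Phi(\nabla\xi(x_0)\cdot X)$. Each $\Phi$ is the convolution of a bounded function with a derivative of $\varphi$, so it is bounded and has spectrum in $[-\kappa,\kappa]$. Since $\kappa|\nabla\xi|\le1/8$, the lemma follows.
\end{proof}

The second step removes the restriction on the spectrum of $\varphi$. Fix a strictly positive Schwartz function $\varphi_0$ with spectrum in $[-\kappa,\kappa]$. One can take the convolution of a Gaussian with the square of a real band-limited Schwartz function.

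\begin{lem}\label{lem:line}
Let $U$ be a piecewise polynomial on $\R$ of degree less than $d$, with at most $L$ knots, and let $p\ge0$. Suppose that
\[
\Bigl|\int U(Y)\varphi(Y-t)\,dY\Bigr|\le\tau\br t^p\qquad(t\in\R)
\]
for $\varphi=Y^j\varphi_0$ and $\varphi=(Y^j\varphi_0)^{(d)}$, $0\le j\le d(L+1)$. Then $|\int Uq|\le C_q\tau$ for every Schwartz function $q$. The constant does not depend on $U$, and it is uniform on bounded sets of Schwartz functions.
\end{lem}

\begin{proof}
The distribution $T=U^{(d)}$ is supported at the knots $Y_i$ and has order less than $d$. Split the knots into clusters by cutting at every gap longer than $1$. Let $J$ be the convex hull of a cluster, $Y_J$ its left end, and $T_J$ the part of $T$ supported in $J$. Note that $|J|\le L$. Put
\[
\Theta(Y)=\varphi_0(Y-Y_J)\prod_{Y_i\notin J}\Bigl(1+\frac{Y-Y_J}{Y_J-Y_i}\Bigr)^d .
\]
The product is a polynomial in $Y-Y_J$ with bounded coefficients, and $|\Theta|\ge c$ on $J$.

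Given a smooth function $q$, let $H$ be the Hermite interpolant of $q/\Theta$ at the knots in $J$, each taken $d$ times. By Newton's formula, its coefficients in powers of $Y-Y_J$ are at most $C\|q\|_{C^{dL}(J)}$, however close the knots are. The derivatives of $\Theta H$ of order less than $d$ agree with those of $q$ at the knots in $J$, and they vanish at the other knots. Therefore
\begin{equation}\label{eq:cluster}
|T_J(q)|=\Bigl|\int U\,(\Theta H)^{(d)}\Bigr|\le C\tau\br{Y_J}^p\|q\|_{C^{dL}(J)} .
\end{equation}

Let $G_J$ be the fundamental solution of $\partial_Y^d$ which is supported in $[0,\infty)$ if $Y_J\ge0$, and in $(-\infty,0]$ otherwise. Then $U=P+\sum_JT_J*G_J$, where $P$ is a polynomial of degree less than $d$. For a Schwartz function $q$, each derivative of $t\mapsto\int G_J(Y)q(Y+t)\,dY$ is $O(\br{Y_J}^{-p})$ on $J$, by the choice of the support. So \eqref{eq:cluster} gives $|\int(U-P)q|\le C_q\tau$.

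Taking $q=Y^j\varphi_0$, we get $|\int PY^j\varphi_0|\le C\tau$ for $j<d$. Since $\varphi_0>0$, the coefficients of $P$ are $O(\tau)$.
\end{proof}

\begin{prop}\label{prop:slice}
Let $u$ be as in \eqref{eq:u}, let $v\in L^\infty(\T^n)$ and $p\ge d+1$, and put
\[
\tau=h^d+(V_Mv)^*(z_0)+\int|u-v|(z_0+hZ)\,\br Z^{-p}\,dZ .
\]
\begin{enumerate}
\item $|\int u(x_0,y_0+hY)q(Y)\,dY|\le C_q\tau$ for every Schwartz function $q$, uniformly on bounded sets.
\item Suppose that $u(x_0,\cdot)$ coincides with a function $b$, $\|b\|_{C^d}\le C$, on an interval of length $ch$ lying within $Ch$ of $y_0$. Then $|b(y)|\le C'\tau$ for $|y-y_0|\le Ch$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ be as in Lemma \ref{lem:slice}. The function $\psi(X)\varphi(Y-t)$ has spectrum in $B_{1/2}(0)$ and is bounded by $C\br t^p\br Z^{-p}$. So its integrals against $v(z_0+hZ)$ and $V_Mv(z_0+hZ)$ are equal, and its integral against $u(z_0+hZ)$ is at most $C\tau\br t^p$ in modulus. Lemma \ref{lem:slice}, applied at $(x_0,y_0+ht)$, gives the same bound for $\int u(x_0,y_0+hY)\varphi(Y-t)\,dY$.

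Now replace each $b_i(x_0,\cdot)$ by its Taylor polynomial of degree $d-1$ at $y_0$. This changes the slice by $O(h^d|Y|^d)$, and Lemma \ref{lem:line} gives (1).

For (2), use the test functions $Y^j\chi(Y)$, $j<d$, where $\chi\ge0$ is a bump supported in the rescaled interval. They show that the Taylor polynomial of $b(y_0+hY)$ has coefficients $O(\tau)$.
\end{proof}

\section{Accuracy analysis: cusp-free edges}\label{sec:free}

Let $f,g\in PC_0(d,A)$. Their edge sets may have different topology. Fix a window $W''$ with $W'\Subset W''\Subset W$. All the points and small balls considered below lie in a fixed compact subset of $W$. Put
\[
\eta(z)=h^d+(V_M(f-g))^*(z),\qquad E(z)=h^{-n}\int_{B_h(z)}|f-g| .
\]
Near a junction we do not try to separate the edges. We move a distance $Rh$ away, to a ball which contains only one edge, estimate the error there, and extrapolate back. Extrapolation costs a fixed power of $R$, while the influence of the junction decays faster than any power.

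\subsection{Isolating an edge}

\begin{lem}\label{lem:clean}
Let $z\in\Sigma(f)$ and $r\le c$. Then $B_r(z)$ contains a ball of radius $cr$ which is centered at a regular edge point and meets only one $S_i$. If $z$ is regular, this $S_i$ can be taken to contain $z$. In particular, $B_r(z)$ contains two balls of radius $c'r$ on which $f$ is within $Cr$ of two constants that differ by at least $1/A$.
\end{lem}

\begin{proof}
We may assume that $z$ is regular, $z\in S_i$. For $j\ne i$ let $\sigma_j$ be the sign of $\rho_j(z)$. Apply (P4) at points tending to $z$ from the two sides of $S_i$. We get unit vectors $v^\pm$ with $\pm\partial_{v^\pm}\rho_i(z)\ge1/A$, and with $\sigma_j\partial_{v^\pm}\rho_j(z)\ge1/A$ for all $j\ne i$ such that $|\rho_j(z)|<1/A$.

Some convex combination $v$ of $v^\pm$ is tangent to $S_i$. The point $z+rv/4$ is therefore within $Cr^2$ of a point $z'\in S_i$, and $\sigma_j\rho_j(z')\ge r/(8A)$ for all $j\ne i$. So $z'$ separates the same chambers as $z$, and $B_{cr}(z')$ is the required ball.
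\end{proof}

\begin{lem}\label{lem:coarse}
There are constants $R_0,\eta_1$ such that $\dist(z,\Sigma(f))\le R_0h$ whenever $z\in\Sigma(g)$ and $\eta(z)\le\eta_1$.
\end{lem}

\begin{proof}
Otherwise $f$ is within $CR_0h$ of a constant on $B_{R_0h}(z)$. Evaluate $V_M(f-g)$ at the centers of the two balls which Lemma \ref{lem:clean} provides for $g$. This gives
\[
1/A\le C\bigl(R_0^{d+1}\eta(z)+R_0^{-1}+R_0h\bigr).
\]
Since $h^d\le\eta_1$, this is false if we choose first $R_0$ large and then $\eta_1$ small.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that, in coordinates centered at $z_1$, we have in $B_{Rh}(0)$
\[
f=f_-+(f_+-f_-)\one_{y>\xi},\qquad g=g_-+(g_+-g_-)\one_{y>\xi'} .
\]
Assume that the $C^d$ norms of the pieces and the $C^{d+1}$ norms of $\xi,\xi'$ are at most $C_0$, that $|\xi|,|\xi'|\le C_0h$ for $|x|\le h$, and that $|f_+(0)-f_-(0)|\ge1/A$. If $R$ is large and $h$ is small, then for all $Z$
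\[
\max_\pm|f_\pm-g_\pm|(hZ)+h^{-1}|\xi-\xi'|(hX)\le C\bigl(\eta(z_1)+R^{-2d-3}E^*(z_1)\bigr)\br Z^{d+1},
\]
with $C$ independent of $R$. The same bound holds for the difference of the pieces if $f$ and $g$ have no edges in the ball.
\end{lem}

\begin{proof}
Let $\mu$ be the supremum of the left side over $|Z|\le1$. By Lemma \ref{lem:extra}, the left side is everywhere at most $C(\mu+h^d)\br Z^{d+1}$.

Let $u$ be the difference of the two formulas, taken on all of $\R^n$, and let $v=f-g$. Then $u=v$ for $|Z|<R$. Between the two graphs $u$ is bounded, and this set has thickness at most $C(\mu+h^d)\br X^{d+1}$ in $Y$. Elsewhere $|u|\le C(\mu+h^d)\br Z^{d+1}$. Hence, for $p$ large enough, Proposition \ref{prop:slice} applies at each point $(x_0,0)$, $|x_0|\le h$, with
\[
\tau\le C\bigl(\eta(z_1)+R^{-2d-3}(\mu+E^*(z_1))\bigr).
\]
Part (2), used above and below both edges, gives $|f_\pm-g_\pm|\le C\tau$ on this slice for $|y|\le(C_0+1)h$. Next,
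\[
u=(f_+-f_-)(\one_{y>\xi}-\one_{y>\xi'})+(f_+-g_+)\one_{y>\xi'}+(f_--g_-)\one_{y<\xi'} .
\]
So part (1), with a bump equal to $1$ on $[-C_0,C_0]$, gives $|\xi-\xi'|(x_0)\le C\tau h$. Thus $\mu\le C\tau$, and for large $R$ the term with $\mu$ is absorbed. In the case without edges only part (2) is needed.
\end{proof}

\subsection{Accuracy up to the junctions}

\begin{thm}\label{thm:free}
There are constants $\eta_0,C$ with the following property. Let $f,g\in PC_0(d,A)$ and $z_0\in W'$, and suppose that $\eta=\eta(z_0)\le\eta_0$. Then:
\begin{enumerate}
\item $E(z_0)\le C\eta$;
\item every point of $\Sigma(g)\cap B_h(z_0)$ is within $C\eta h$ of $\Sigma(f)$, and vice versa;
\item $|f-g|\le C\eta$ at the points of $B_h(z_0)$ which are farther than $C\eta h$ from $\Sigma(f)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be large. Until we fix it, constants do not depend on $R$. We choose $\eta_0$ after $R$, so $h$ may be assumed small in terms of $R$. For $z\in W''$ put
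\[
\tau(z)=R^{2d+2}\eta(z)+R^{-1}E^*(z).
\]
Call $z$ \emph{good} if $(10R)^{d+1}\eta(z)\le\eta_1$. In that case, by \eqref{eq:temp}, Lemma \ref{lem:coarse} applies throughout $B_{9Rh}(z)$, and also with $f$ and $g$ exchanged. In Steps 1 and 2, $z$ is good and $\tau=\tau(z)$.

\emph{Step 1: every $z_1\in\Sigma(g)\cap B_{3Rh}(z)$ is within $C_1h\tau$ of $S(f)$.}
We may assume that $z_1$ is regular. Let $S'=\{\rho'=0\}$ be the hypersurface of $g$ containing it. Lemma \ref{lem:clean} gives a ball $B_{cRh}(z_2)\subset B_{Rh}(z_1)$, $z_2\in S'$, in which $\Sigma(g)=S'$. There is a point of $\Sigma(f)$ within $R_0h$ of $z_2$. Applying Lemma \ref{lem:clean} there, we get a ball $B_{c'Rh}(z_3)\subset B_{cRh}(z_2)$ in which $\Sigma(f)$ is a single $S_i$, with $z_3\in S_i$.

By Lemma \ref{lem:coarse}, $|\rho'|\le CR_0h$ on $S_i\cap B_{c'Rh/2}(z_3)$. By Taylor's formula, the component of $\nabla\rho'(z_3)$ tangent to $S_i$ is $O(R_0/R+Rh)$. On the other hand $|\nabla\rho'(z_3)|\ge1/(2A)$. Take coordinates centered at $z_3$, with the $y$-axis normal to $S_i$. In a neighborhood of fixed size, $S_i$ and $S'$ are then graphs of functions $\xi,\xi'$, which we extend by a cutoff. Lemma \ref{lem:one} applies with $c'R$ in place of $R$. Together with \eqref{eq:temp} it gives, for $|x|\le2Rh$,
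\[
|\xi-\xi'|\le ChR^{2d+2}\bigl(\eta(z)+R^{-2d-3}E^*(z)\bigr)=Ch\tau .
\]
Since $z_1$ lies on this part of the graph of $\xi'$, the claim follows.

\emph{Step 2: $|f-g|\le C\tau$ on $B_h(z)$ outside the $C_2h\tau$-neighborhood of $S(f)$.}
Let $z_1\in\Omega_\sigma$ be such a point, and let $v$ be the vector given by (P4) for $f$. By (P1) and (P4),
\[
\sigma_i\rho_i(z_1+tv)\ge c\,(C_2h\tau+t)\qquad\text{for all $i$ and }0\le t\le Rh .
\]
If $C_2$ is large, this segment and a ball $B_{c'Rh}(z_1+Rhv)$ stay farther than $C_1h\tau$ from $S(f)$. By Step 1 they also miss $\Sigma(g)$. So on their union each of $f,g$ coincides with one piece. The last assertion of Lemma \ref{lem:one}, with \eqref{eq:temp}, gives $|f-g|(z_1)\le C\tau$.

\emph{Step 3: absorption.}
The neighborhood excluded in Step 2 meets $B_h(z)$ in a set of measure at most $C\tau h^n$. So $E(z)\le C\tau(z)$ at good points. At the other points of $W''$ this is trivial, because there $\tau\ge c$. Outside $W''$ we have $E(z)\le C\le Ch^{d+1}\br{(z-z_0)/h}^{d+1}$. By \eqref{eq:temp} it follows that
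\[
E^*(z_0)\le C\tau(z_0)=CR^{2d+2}\eta+CR^{-1}E^*(z_0).
\]
Fix $R>2C$. Then $E^*(z_0)\le C\eta$, which proves (1).

\emph{Step 4: the edges.}
If $\eta_0$ is small, all points of $B_{2h}(z_0)$ are good and have $\tau\le C\eta$. Thus $|f-g|\le C\eta$ on $B_{3h}(z_0)\setminus\mathcal N$, where $\mathcal N$ is the $C\eta h$-neighborhood of $S(f)$. Let $T$ be a large constant.

Suppose that $z\in\Sigma(g)\cap B_{2h}(z_0)$ and that $B_{T\eta h}(z)$ misses $\Sigma(f)$. By Lemma \ref{lem:clean}, $|f-g|\ge1/(3A)$ on a sub-ball of radius $cT\eta h$. But $\mathcal N$ covers at most a fraction $C/T$ of this sub-ball, a contradiction. By symmetry we get (2).

Finally, let $z\in B_h(z_0)$ be farther than $3T\eta h$ from $\Sigma(f)$. Then $B_{T\eta h}(z)$ misses both edge sets, so $f-g$ is $C$-Lipschitz there. This ball is not covered by $\mathcal N$, and (3) follows.
\end{proof}

\begin{cor}\label{cor:alg}
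If $M^{-d}+\eps$ is small enough, each function $g$ chosen by Algorithm \ref{alg} satisfies (1)--(3) with $\eta=M^{-d}+\eps$. In particular, for exact data the algorithm has classical accuracy in $W'$.
\end{cor}

\begin{proof}
Let $g_0$ be the entry representing the group of $f$. At $z_0+hZ$, the defining functions of $f$ and $g_0$ differ by $O(h^{d+1}\br Z^{d+1})$, and their pieces differ by $O(h^d\br Z^d)$. By (P1), the average of $|f-g_0|$ over $B_h(z_0+hZ)$ is $O(h^d\br Z^{d+1})$. Outside $W''$ this bound is trivial. So $(V_M(f-g_0))^*(z_0)\le Ch^d$, and the chosen entry $g$ has $\eta(z_0)\le C(h^d+\eps)$.
\end{proof}

\section{Accuracy analysis: touching edges}\label{sec:touch}

Let $f,g\in TC(d,K,a,A)$ satisfy $\|f-g\|_M\le\eps$, and put $\eta=h^d+\eps$. We assume that $\eta$ is small, and write $o(1)$ for quantities which tend to zero with $\eta$, uniformly over the class. The width $w$ is always that of $f$. For $-1\le m\le d-1$ define
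\begin{equation}\label{eq:lambda}
e_m=m+\frac{d-m}a,\qquad N_m=K+(K-1)(m+1),\qquad \lambda_m=(\eta h^{N_m})^{1/(e_m+N_m)} .
\end{equation}
Note that $e_m>0$. The critical width $\lambda_m$ solves $\lambda^{e_m}=\eta(h/\lambda)^{N_m}$. The value $m=-1$ corresponds to the positions of the edges.

Let $u_i=f_i-g_i$ and $I_i=[\xi_i(x),\xi_{i+1}(x)]$ for $0\le i\le K$, where $\xi_0=-7/4$ and $\xi_{K+1}=7/4$. For $|y|<7/4$ we have
\begin{equation}\label{eq:diff}
f-g=\sum_{i=1}^K(g_i-g_{i-1})(\one_{y>\xi_i}-\one_{y>\xi_i'})+\sum_{i=0}^Ku_i\one_{I_i}.
\end{equation}
We call the interval between $\xi_i$ and $\xi_i'$ the $i$-th \emph{sliver}. Put
\[
\delta(x)=D_{-1}(x)=\max_i|\xi_i-\xi_i'|,\qquad D_m(x)=\max_{0<i<K}\ \max_{y\in I_i}|\partial_y^mu_i|\quad(0\le m\le d).
\]
Let $u$ be the difference of the formulas \eqref{eq:sheets}, taken on all of $\R^n$, and let $v=f-g$. These agree in $W$. So Proposition \ref{prop:slice}, with $p$ large, applies with $\tau\le C\eta$ at every point with $|x|,|y|\le3/2$.

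\subsection{Estimates across the layer}

\begin{lem}\label{lem:soft}
For $|x|\le3/2$ we have $\delta=o(1)$, and $u_i=o(1)$ on $I_i$.
\end{lem}

\begin{proof}
Take a sequence of pairs with $\eta\to0$. By the Arzel\`a--Ascoli theorem, we may assume that the pieces converge locally uniformly and the edges converge locally in $C^d$. Every Fourier coefficient of $f-g$ tends to zero, so the two limit functions agree in $W$.

By (T2) and (T3), for an open dense set of $x$ each limit has exactly $K$ distinct jumps on the slice. So the limiting edges agree, and the limiting pieces agree between them. By continuity this extends to all $x$ and to the closed intervals $I_i$.
\end{proof}

In particular, on the $i$-th sliver $g_i-g_{i-1}$ has constant sign and modulus at least $1/(2A)$.

\begin{lem}\label{lem:across}
There is $c_0>0$ such that the following holds whenever $|x|\le3/2$, $w(x)>0$ and $\delta(x)\le c_0w(x)$.
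\begin{enumerate}
\item If $w\ge h$, then $\delta\le C\eta h$, and $|u_i|\le C\eta$ on $I_i\cap[-3/2,3/2]$ for all $i$.
\item If $w\le2h$, then the last bound holds for $i=0$ and $i=K$, and
\begin{equation}\label{eq:across}
w^mD_m\le C\bigl(\eta\,(h/w)^{N_m}+w^{m+1}D_{m+1}\bigr),\qquad-1\le m\le d-1 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We take $c_0\le1/(4A)$.

(1) Apply Proposition \ref{prop:slice}(1) with a nonnegative bump which equals $1$ for $|y-\xi_i|\le h/(4A)$ and vanishes for $|y-\xi_i|\ge h/(2A)$. It meets no sliver other than the $i$-th. By \eqref{eq:diff},
\begin{equation}\label{eq:sliver}
\min\bigl(h^{-1}|\xi_i-\xi_i'|,\,1\bigr)\le C\bigl(\eta+\max_j\max_{I_j\cap[-3/2,3/2]}|u_j|\bigr).
\end{equation}
By Lemma \ref{lem:soft}, $\delta=o(1)h$. Hence each point of $I_j$ is within $Ch$ of a subinterval of $I_j$ of length $ch$ which misses all slivers. Proposition \ref{prop:slice}(2) gives $|u_j|\le C\eta$, and then \eqref{eq:sliver} gives $\delta\le C\eta h$.

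(2) All the edges of $f$ and $g$ lie within $3h$ of $\xi_1$. So the bound for $u_0$ and $u_K$ follows from Proposition \ref{prop:slice}(2).

Remove these two terms from \eqref{eq:diff}, and denote the rest by $U(t)$, where $t=(y-\xi_1)/w$. Apply Proposition \ref{prop:slice}(1) at $(x,\xi_1)$ with $q=Y^\nu\chi(Y)$, where $\chi$ is a bump equal to $1$ on $[-3,3]$. We get
\[
\Bigl|\int U(t)t^\nu\,dt\Bigr|\le C\eta(h/w)^{\nu+1}\le C\eta(h/w)^{N_m},\qquad0\le\nu<N_m .
\]
The points $t_i=(\xi_i-\xi_1)/w$ lie in $[0,1]$ and are at least $1/A$ apart.

Replace the $i$-th sliver term by a point mass at $t_i$ with the same integral $\mu_i$. That term has constant sign. Hence $|\mu_i|\asymp|\xi_i-\xi_i'|/w$, and each moment changes by at most $Cc_0|\mu_i|$. Next replace $u_i$, as a function of $t$, by its Taylor polynomial $P_i$ of degree $m$ at $t_i$ (by zero if $m=-1$). Each moment changes by at most $Cw^{m+1}D_{m+1}$.

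By Lemma \ref{lem:moments}, the first $N_m$ moments determine the $\mu_i$ and the $P_i$. By compactness of the set of admissible $(t_i)$, the inverse map is uniformly bounded. So, for any fixed norm on polynomials,
\[
\sum|\mu_i|+\sum\|P_i\|\le C\Bigl(\eta(h/w)^{N_m}+w^{m+1}D_{m+1}+c_0\sum|\mu_i|\Bigr).
\]
For small $c_0$ the last term is absorbed. This gives \eqref{eq:across} for $m=-1$. For $m\ge0$, it remains to note that $w^m\partial_y^mu_i=P_i^{(m)}+O(w^{m+1}D_{m+1})$ on $I_i$.
\end{proof}

\subsection{Extrapolation along the layer}

In this subsection $\lambda$ runs over the powers of $2$ not exceeding a small dyadic constant $\ell$. Put
\[
\mathcal X_\lambda=\{x:\ |x|<1+C_3\lambda^{1/a},\ \lambda<w(x)\le2\lambda\}.
\]
Let $x\in\mathcal X_{\lambda'}$ with $\lambda'<\lambda$. Lemma \ref{lem:type} gives $r\le C\lambda^{1/a}$ and a ball of radius $cr$ in $B_r(x)$ on which $\lambda<w\le2\lambda$. This ball lies in $\mathcal X_\lambda$ if $C_3(1-2^{-1/a})\ge C$. Fix such a $C_3$, and then take $\ell$ so small that $C_3\ell^{1/a}\le1/2$. Lemma \ref{lem:extra} now yields
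\begin{equation}\label{eq:along}
\sup_{\mathcal X_{\lambda'}}|b|\le C\Bigl(\sup_{\mathcal X_\lambda}|b|+\lambda^{k/a}\Bigr)\qquad\text{if }\lambda'<\lambda\text{ and }\|b\|_{C^k}\le C .
\end{equation}

Let $\bar\lambda_m$ be the largest power of $2$ not exceeding $\min(h,\lambda_m)$. For $\lambda\le h$, the quantity $\lambda^{e_m}(\lambda/h)^{N_m}$ increases with $\lambda$ and decreases with $m$. Hence $\bar\lambda_m\ge\bar\lambda_{-1}$.

\begin{lem}\label{lem:boot}
We have $\delta\le c_0w$ on $\mathcal X_\lambda$ for all $\lambda\ge\bar\lambda_{-1}$.
\end{lem}

\begin{proof}
Suppose that this holds for some $\lambda\ge\bar\lambda_{-1}$. We have $\eta(h/\lambda)^K\le C(\eta+h^{e_{-1}})=o(1)$, and $D_0=o(1)$ by Lemma \ref{lem:soft}. So Lemma \ref{lem:across}, with $m=-1$ in case (2), gives $\delta=o(1)\lambda$ on $\mathcal X_\lambda$. By \eqref{eq:along} with $k=d+1$,
\[
\delta\le\bigl(o(1)+C\lambda^{e_{-1}}\bigr)\lambda\quad\text{on }\mathcal X_{\lambda/2}.
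\]
Thus the assertion passes from $\lambda$ to $\lambda/2$ when $\lambda$ is below a fixed small constant. For the finitely many initial values of $\lambda$ it follows from Lemma \ref{lem:soft}.
\end{proof}

\begin{thm}\label{thm:upper}
Let $f,g\in TC(d,K,a,A)$ and $\|f-g\|_M\le\eps$, and let $\eta=M^{-d}+\eps$ be small enough. Then, in the notation \eqref{eq:lambda},
\begin{equation}\label{eq:main}
\begin{split}
\Ev&\le C\Bigl(\eta+\max_{0\le m<d}\lambda_m^{e_m}\Bigr),\\
\Ee&\le C\Bigl(\eta h+\max_{-1\le m<d}\lambda_m^{e_m+1}\Bigr),\\
\El&\le C\Bigl(\eta+\max_{-1\le m<d}\lambda_m^{e_m+1+1/a}\Bigr).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
By Lemmas \ref{lem:soft} and \ref{lem:boot}, Lemma \ref{lem:across}(1) applies to all slices with $|x|<1$ and $w\ge h$. These slices satisfy the required bounds. The set $\{w=0\}$ has measure zero. The remaining slices are covered by the sets $\mathcal X_\lambda$ with $\lambda\le h$. For such $\lambda$ put
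\[
F_m(\lambda)=\lambda^m\sup_{\mathcal X_\lambda}D_m .
\]
If $\lambda\ge\bar\lambda_m$, Lemma \ref{lem:boot} allows us to use \eqref{eq:across}, and
\begin{equation}\label{eq:rec1}
F_m(\lambda)\le C\bigl(\eta(h/\lambda)^{N_m}+F_{m+1}(\lambda)\bigr).
\end{equation}
If $\lambda<\bar\lambda_m$, we extrapolate. For $m\ge0$ let $b_i(x)=\partial_y^mu_i(x,\xi_i(x))$, $0<i<K$. For $m=-1$ let $b_i=\xi_i-\xi_i'$. In both cases $\|b_i\|_{C^{d-m}}\le C$, and $\max|b_i|\le D_m\le\max|b_i|+wD_{m+1}$. So \eqref{eq:along} gives
\begin{equation}\label{eq:rec2}
F_m(\lambda)\le C(\lambda/\bar\lambda_m)^m\bigl(F_m(\bar\lambda_m)+\bar\lambda_m^{e_m}\bigr)+CF_{m+1}(\lambda).
\end{equation}

Define $\|F\|_\beta=\sup_{\lambda\le h}\lambda^\beta F(\lambda)$ for $\beta=0,1$, and $\|F\|_\beta=\sum_{\lambda\le h}\lambda^\beta F(\lambda)$ for $\beta=1+1/a$. When $\beta=0$ we consider only $m\ge0$. Then $\beta<N_m$ and $m+\beta\ge0$, with strict inequality in the case of the sum. After multiplication by $\lambda^\beta$, the first terms on the right of \eqref{eq:rec1} and \eqref{eq:rec2} are therefore dominated by their values at $\bar\lambda_m$. Moreover,
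\[
\bar\lambda_m^\beta\bigl(\eta(h/\bar\lambda_m)^{N_m}+\bar\lambda_m^{e_m}\bigr)\le C\bigl(\eta h^\beta+\lambda_m^{e_m+\beta}\bigr),
\]
as one sees by considering $\lambda_m\le h$ and $\lambda_m>h$ separately. Hence
\begin{equation}\label{eq:rec}
\|F_m\|_\beta\le C\bigl(\|F_{m+1}\|_\beta+\eta h^\beta+\lambda_m^{e_m+\beta}\bigr).
\end{equation}
Since $D_d\le C$, we have $\|F_d\|_\beta\le Ch^{d+\beta}\le C\eta h^\beta$. Descending induction on $m$ now bounds $\|F_{-1}\|_1$ by the second line of \eqref{eq:main}, which proves that line. It also bounds $\|F_0\|_0$ by the first line.

We have $\delta\le Ch$ on all these slices, by \eqref{eq:along} applied to the largest $\lambda\le h$. So Proposition \ref{prop:slice}(2) gives $|u_0|,|u_K|\le C\eta$ on the parts of $I_0,I_K$ lying in $W'$. The first line of \eqref{eq:main} follows.

Finally, $\mathcal X_\lambda$ has measure at most $C\lambda^{1/a}$ by Lemma \ref{lem:type}. So \eqref{eq:diff} gives
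\[
\El\le C\bigl(\eta+\|F_{-1}\|_{1+1/a}+\|F_0\|_{1+1/a}\bigr),
\]
and \eqref{eq:rec} gives the third line.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In each of our examples we make a perturbation $u$ whose low frequencies are small, and then cancel these by adding one smooth function to all the pieces.

\begin{lem}\label{lem:hide}
Let $u$ be bounded and supported in $(-\pi,\pi)^n$, and extend it periodically.
\begin{enumerate}
\item Let $\lambda\le Ch$. Suppose that, on one period, each slice $u(x,\cdot)$ has $L^1$ norm at most $J$, is supported in an interval of length $C\lambda$, and is orthogonal to the polynomials of degree less than $\nu$. Then
\[
|\partial^\alpha V_{2M}u|\le C\,(J/h)(\lambda/h)^\nu h^{-|\alpha|},\qquad|\alpha|\le d .
\]
For $\nu=0$ the condition on the support is not needed.
\item Let $\eta=h^d+\eps$, and suppose that $|\partial^\alpha V_{2M}u|\le b\eta h^{-|\alpha|}$ for $|\alpha|\le d$. Then $Q=(h^d/\eta)V_{2M}u$ satisfies $\|Q\|_{C^d}\le b$ and $\|u-Q\|_M\le b\eps$.
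\end{enumerate}
\end{lem}

\begin{proof}
For (1), subtract from the kernel, on each slice and each period, its Taylor polynomial of degree $\nu-1$ in $y$. Then integrate in $x$ and sum over the periods, using the decay of $\Psi$. For (2), note that $u-Q$ and $(\eps/\eta)V_{2M}u$ have the same coefficients for $|k|\le M$.
\end{proof}

\subsection{Two touching balls}

\begin{thm}\label{thm:balls}
Let $0\le m<d$ and $r=M^{-(d+m+1)/(d+3m+2)}$. Consider any procedure which, for each $M$, turns the coefficients $c_k(f)$, $|k|\le M$, into a measurable function $\widetilde f_M$. Then there is a piecewise $C^d$ function $f$ with the following properties. Its edges are the unit spheres centered at $(0,\pm1)$, and its jumps are at least $1/2$ in modulus. For infinitely many $M$,
\[
|\widetilde f_M-f|\ge r^{d+m}/\log M
\]
on a set of measure at least $cr^{n+1}$, lying at distance at least $cr^2\gg M^{-2}$ from the edges.
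\end{thm}

For $m=0$ we have $r^{d+m}=M^{-d(d+1)/(d+2)}$, so classical accuracy fails for every $d$. For $m=\lfloor(d+1)/3\rfloor$ we have $r\ge M^{-2/3}$ and $r^{d+m}\ge M^{-(8d+2)/9}$.

\begin{proof}
Near the origin the gap between the balls is $|y|<w(x)/2$, with $w\asymp|x|^2$. Let $L_m$ be the Legendre polynomial, and let $\chi$ be a bump supported in $1<|X|<2$. Put
\[
u=r^{d+m}\chi(x/r)\,L_m(2y/w)\,\one_{|y|<w/2}.
\]
Replace the last factor by a smooth cutoff in $y$ at scale $r$. The resulting function has size $O(r^d)$, and each differentiation costs a factor $O(1/r)$. So $u$ vanishes in the balls, and outside them it coincides with a function of bounded $C^d$ norm.

Since $r^2=o(h)$, Lemma \ref{lem:hide}(1) with $\nu=m$ gives
\[
|\partial^\alpha V_{2M}u|\le Cr^{d+m}(r^2/h)^{m+1}h^{-|\alpha|}=Ch^{d-|\alpha|}.
\]
In particular $V_{2M}u=o(r^{d+m})$. Put $v_M=u-V_{2M}u$. Its pieces have bounded $C^d$ norms, and $c_k(v_M)=0$ for $|k|\le M$. Also $\|v_M\|_\infty\le Cr^{d+m}$, while $|v_M|\ge cr^{d+m}$ on a set $G_M$ of measure $cr^{n+1}$ at distance at least $cr^2$ from the spheres.

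Let $M_j=2^{4^j}$. Let $f$ be the indicator of the two balls plus $\sum_{j\ge j_0}\pm2^{-j}v_{M_j}$, with $j_0$ large. The output $\widetilde f_{M_j}$ depends only on the signs before the $j$-th. So we can choose the $j$-th sign in such a way that the $j$-th partial sum differs from $\widetilde f_{M_j}$ by at least $2^{-j}|v_{M_j}|$ on half of $G_{M_j}$. With $r=r(M_j)$, the later terms contribute only $O(r^{4(d+m)})$. Since $2^{-j}\log M_j\to\infty$, the theorem follows.
\end{proof}

\subsection{An arbitrary cusp}

\begin{thm}\label{thm:cusp}
Let $f\in PC(d,A)$, and let a chamber $\Omega$ have a cusp at $z_0\in W$. Assume that every point of $\partial\Omega$ lying on exactly one $S_i$ is an edge point. Then for every $T$ there are arbitrarily large $M$, and functions $g\in PC(d,2A)$, with the following properties. The function $g$ has the same edges as $f$ and the same coefficients for $|k|\le M$, but $|f-g|>TM^{-d}$ on a ball at distance more than $TM^{-d-1}$ from the edges.
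\end{thm}

\begin{proof}
Let $t(s)>0$ be the maximum of $\dist(\cdot,\R^n\setminus\Omega)$ on $\overline{B_s(z_0)}$. Zero density implies $t(s)=o(s)$. Fix a large $R$. As in Borel's growth lemma, there are arbitrarily small $s$ with $t(s+Rt(s))\le2t(s)$. Indeed, otherwise start from a small $s_0$ and put $s_{j+1}=s_j+Rt(s_j)$. The numbers $t(s_j)$ at least double at each step. By induction, $s_j\le s_0+Rt(s_j)\le s_0+s_j/2$. So $s_j\le2s_0$ while $t(s_j)\to\infty$, which is absurd.

For such an $s$, let $t=t(s)$, and let $z_1$ be a point where this maximum is attained. Put
\[
u(z)=b\,(Rt)^d\chi\Bigl(\frac{z-z_1}{Rt}\Bigr)\one_\Omega(z).
\]
Here $b$ is a small constant, and $\chi$ is a bump in the unit ball with $\chi(0)=1$. The support of $u$ lies within $2t$ of $S(f)$. It therefore meets any ball of radius $h$ in a set of measure at most $Cth^{n-1}$. Choose $M$ with $h\asymp tR^{d/(d+1)}$. Then
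\[
|\partial^\alpha V_{2M}u|\le Cb\,(Rt)^d(t/h)h^{-|\alpha|}\le Cbh^{d-|\alpha|}.
\]
So $g=f+u-V_{2M}u$ lies in $PC(d,2A)$, and it has the same edges and data as $f$. Moreover
\[
|g-f|(z_1)\ge b\bigl(cR^{d/(d+1)}-C\bigr)h^d,\qquad\dist(z_1,\Sigma(f))\ge t .
\]
Choose first $R$ large and then $s$ small.
\end{proof}

\subsection{Sharpness of the upper bounds}

\begin{thm}\label{thm:lower}
Let $A$ be large enough in terms of $n,d,K,a$, and let $\eta=M^{-d}+\eps$ be small enough. For each line of \eqref{eq:main} there are $f,g\in TC(d,K,a,A)$ with $\|f-g\|_M\le\eps$ which satisfy the reverse inequality, with a constant $c>0$ in place of $C$.
\end{thm}

\begin{proof}
Let $f\in TC(d,K,a,A/2)$ have constant pieces, and let $w$ vanish to order $a$ at $x=0$. For $\Ev$ and $\Ee$ any such $f$ will do. For $\El$ we take $f_i=i$ and $\xi_i=(i-1)(x_1/2)^a/K$ in $W$. Below, $b$ is a small constant.

First, $g=f+\eps+bh^d\cos((M+1)y)$ has $\Ev,\El\ge c\eta$. Next, shift all the edges by $b\eta h$ times a fixed bump, and correct the result by Lemma \ref{lem:hide} with $\nu=0$. This gives $\Ee\ge c\eta h$. (Applied to a single edge, these two examples also show that the orders in Corollary \ref{cor:alg} are optimal.)

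If $\lambda_m>c'h$, then $\lambda_m^{e_m+\beta}=\eta h^{N_m}\lambda_m^{\beta-N_m}\le C\eta h^\beta$ for our three values of $\beta$. So it remains to treat an $m$ with $\lambda=\lambda_m\le c'h$, where $c'$ is a small constant.

\emph{The perturbation on one slice.}
Let $0=t_1<\dots<t_K=1$ be at least $1/A$ apart. For small numbers $s_i$ and polynomials $P_i$ of degree at most $m$, put
\[
U(t)=\sum_{i=1}^K(f_i-f_{i-1})(\one_{t>t_i+s_i}-\one_{t>t_i})+\sum_{i=1}^{K-1}P_i(t)\one_{t_i+s_i<t<t_{i+1}+s_{i+1}} .
\]
The first $N_m$ moments of $U$ are polynomials in the $t_i$ and in the $N_m$ parameters $(s,P)$. They vanish at $(s,P)=0$, and their differential in $(s,P)$ is invertible there by Lemma \ref{lem:moments}(1). By the implicit function theorem and compactness, for $|\mu|\le c$ the equations
\[
\int Ut^\nu\,dt=0\quad(0\le\nu<N_m-1),\qquad\int Ut^{N_m-1}\,dt=\mu
\]
have a solution $(s,P)=\mu\,G(t_1,\dots,t_K,\mu)$, where $G$ is smooth with bounded derivatives. By Lemma \ref{lem:moments}(2) and compactness, for small $\mu$ we have
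\begin{equation}\label{eq:nonzero}
\max|s_i|\ge c|\mu|,\qquad\text{and}\quad\max\|P_i\|\ge c|\mu|\ \text{ if }m\ge0 .
\end{equation}

\emph{Dependence on $x$.}
Put $r=\lambda^{1/a}$. By Lemma \ref{lem:type}, and because $w=O(|x|^a)$, there is a ball of radius $cr$ in $B_{Cr}(0)$ on which $w\asymp\lambda$. Let $0\le\chi\le1$ be a bump in this ball, equal to $1$ on a smaller ball, with $|\partial^\alpha\chi|\le Cr^{-|\alpha|}$. For $\El$ we use instead a bump in the strip $r<x_1<2r$, $|x|<1$, which obeys the same bounds and equals $1$ on a set of measure $cr$.

Each difference $\xi_i-\xi_1$ lies between $0$ and $w$, so it vanishes to order at least $a$ at the origin. Its derivatives of order $j\le d+1$ are therefore $O(r^{a-j})$ on the ball. On the strip the same bound is clear from the formula for $\xi_i$. Put
\[
t_i(x)=\frac{\xi_i-\xi_1}w,\qquad\mu(x)=b\lambda^{e_m}\chi(x).
\]
The derivatives of order $j\le d+1$ of the corresponding parameters $(s,P)(x)$ are then $O(b\lambda^{e_m}r^{-j})$.

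Replace $\xi_i$ by $\xi_i+ws_i$. The change has $C^{d+1}$ norm at most
\[
Cb\lambda^{e_m+1}r^{-d-1}=Cb\lambda^{e_m-e_{-1}}\le Cb .
\]
For $0<i<K$, add to $f_i$ the function $P_i((y-\xi_1)/w)\,\chi_0((y-\xi_1)/r)$, where $\chi_0$ is a bump equal to $1$ on $[-1,1]$. This change has $C^d$ norm at most $Cb\lambda^{e_m}(r/\lambda)^mr^{-d}=Cb$. Since $w\ll r$, the new function is $f+u$, where $u(x,\xi_1+wt)=U(t)$ on each perturbed slice.

\emph{The data.}
Lemma \ref{lem:hide}(1), with $\nu=N_m-1$ and $J=Cb\lambda^{e_m+1}$, gives
\[
|\partial^\alpha V_{2M}u|\le Cb\lambda^{e_m}(\lambda/h)^{N_m}h^{-|\alpha|}=Cb\eta h^{-|\alpha|}.
\]
Let $g=f+u-Q$, with $Q$ as in Lemma \ref{lem:hide}(2). For small $b$ we have $g\in TC(d,K,a,A)$ and $\|f-g\|_M\le\eps$.

By \eqref{eq:nonzero}, each slice with $\chi(x)=1$ contains a sliver of length $c\lambda^{e_m+1}$, on which $|f-g|\ge c$. This gives $\Ee\ge c\lambda^{e_m+1}$ and, for the strip, $\El\ge c\lambda^{e_m+1+1/a}$. If $m\ge0$, then also $|u|\ge cb\lambda^{e_m}$ somewhere in the middle third of one of the intervals $I_i$. Since $|Q|\le Cb\lambda^{e_m}(c')^{N_m}$, we get $\Ev\ge c\lambda^{e_m}$ when $c'$ is small.
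\end{proof}

\section{Final accuracy}\label{sec:final}

When the edges are complete hypersurfaces, our results give a criterion.

\begin{thm}
Let $f\in PC(d,A)$, and let every point lying on exactly one $S_i$ be an edge point. If no chamber has a cusp, then on every smaller window $f$ belongs to a class on which classical accuracy is attained, without knowledge of the edges. If some chamber has a cusp, then no procedure attains classical accuracy near it, uniformly over the functions in $PC(d,2A)$ which have the same edges as $f$.
\end{thm}

\begin{proof}
Combine Remark \ref{rem:cusp}, Corollary \ref{cor:alg} and Theorem \ref{thm:cusp}.
\end{proof}

\begin{thm}\label{thm:orders}
Let $A$ be large, and put
\[
\Gamma_m(\beta)=\frac{(d+N_m)(e_m+\beta)}{e_m+N_m}.
\]
For exact data, the best possible accuracy on $TC(d,K,a,A)$ for the values, for the edges and in $L^1$ is $\asymp M^{-\gamma}$, where respectively
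\[
\gamma_{\mathrm{val}}=\min_{0\le m<d}\Gamma_m(0),\qquad
\gamma_{\mathrm{edge}}=\min_{-1\le m<d}\Gamma_m(1),\qquad
\gamma_{L^1}=\min\Bigl(d,\min_{-1\le m<d}\Gamma_m(1+\tfrac1a)\Bigr).
\]
We always have $\gamma_{\mathrm{val}}<d$ and $\gamma_{\mathrm{edge}}<d+1$. As $d\to\infty$ with $a$ and $K$ fixed, each of the three orders equals $\theta(a,K)\,d+O(1)$.
\end{thm}

\begin{proof}
For $\eps=0$ we have $\lambda_m^{e_m+\beta}=M^{-\Gamma_m(\beta)}$. Also
\[
\Gamma_0(0)=d\,\frac{d+N_0}{d+aN_0}<d,\qquad\Gamma_{-1}(1)=(d+1)\frac{d+K}{d+1+a(K-1)}<d+1 .
\]
So the formulas follow from Theorems \ref{thm:upper} and \ref{thm:lower}. Writing $m=\mu d$, we have, uniformly in $m$,
\[
\Gamma_m(\beta)=d\,\frac{(1+(K-1)\mu)(1+(a-1)\mu)}{1+(aK-1)\mu}+O(1).
\]
In terms of $t=1+(aK-1)\mu$, the fraction is a constant plus a positive multiple of $t+aK/t$. It is smallest at $t=\sqrt{aK}$, that is, at $\mu=1/(1+\sqrt{aK})\in(0,1)$. Its value there is $\theta(a,K)$.
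\end{proof}

\begin{example}
For an ordinary tangency, $a=K=2$, we have
\[
\Gamma_m(\beta)=\frac{(d+m+3)(d+m+2\beta)}{d+3m+6},\qquad\theta=\frac89 .
\]
For $C^2$ pieces the optimal orders are $5/4$ for the values and $12/5$ for the edges, in place of $2$ and $3$. In $L^1$ the classical order holds exactly when $d\le12$.
\end{example}

\section{Discussion}

Batenkov and Yomdin \cite{BY} asked whether the loss of order in their method is inherent in the problem. In one variable it is not \cite{Bat}, and by Theorem \ref{thm:free} it is not at corners and junctions either. At a tangency, a fixed fraction of the order is lost by every method. Since $\theta(a,2)\to1/2$ as $a\to\infty$, two edges with a high order of contact allow only about half of the classical order.

Two questions remain open. First, for $K\ge3$ we have assumed that the gaps are comparable. When three edges meet with different contact orders, a perturbation in a wide layer can mask one in a narrow layer, and we do not know the exact exponent. Second, our results concern attainable accuracy and not efficiency. Algorithm \ref{alg} searches a precomputed table of polynomial but impractical size, and Theorem \ref{thm:upper} applies to an arbitrary consistent reconstruction. We have not found closed algebraic formulas, like those of \cite{BY,Bat}, which attain these rates.

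\appendix

\section{Auxiliary results}

\begin{lem}\label{lem:extra}
If $\|b\|_{C^k}\le C$ and $R\ge1$, then $\sup_{B_{Rr}(z)}|b|\le CR^k\bigl(\sup_{B_r(z)}|b|+r^k\bigr)$.
\end{lem}

\begin{proof}
Compare $b$ with its Taylor polynomial of degree $k-1$ at $z$, and use the equivalence of norms on polynomials.
\end{proof}

\begin{lem}\label{lem:type}
Let $\|w\|_{C^{a+1}}\le2A$, and let $w$ be nonnegative and satisfy (T3) for $|x|<2$. For small $\lambda>0$ the following holds.
\begin{enumerate}
\item If $|x|\le3/2$ and $w(x)\le\lambda$, there is $r\le C\lambda^{1/a}$ such that $B_r(x)$ contains a ball of radius $cr$ on which $\lambda<w\le2\lambda$.
\item The set $\{|x|\le3/2:\ w(x)\le\lambda\}$ has measure at most $C\lambda^{1/a}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Taylor's formula and the equivalence of norms on polynomials,
\[
\sum_{|\alpha|\le a}|\partial^\alpha w(x)|\,t^{|\alpha|}\le C\Bigl(\sup_{B_t(x)}w+t^{a+1}\Bigr).
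\]
By (T3), $\sup_{B_t(x)}w\ge ct^a$ for small $t$. Let $r$ be the least radius at which this supremum equals $2\lambda$. Then $r\le C\lambda^{1/a}$. The displayed inequality with $t=r$ gives $|\nabla w|\le C\lambda/r$ on $B_r(x)$. So $w>\lambda$ at the points of $B_r(x)$ within $cr$ of a point of maximum. This proves (1).

For (2), cover $\{|x|\le3/2\}$ by boundedly many balls, on each of which some directional derivative of $w$ of order $k\le a$ has modulus at least $c$. The balls with $k=0$ contribute nothing. On the others, apply Fubini's theorem and the following standard estimate \cite{CCW}: if $|b^{(k)}|\ge1$ on an interval, then $\{|b|\le\lambda\}$ has measure at most $C_k\lambda^{1/k}$.
\end{proof}

The last lemma uses the classical count of sign changes; see \cite{KS}.

\begin{lem}\label{lem:moments}
Let $t_1<\dots<t_K$ and $m\ge-1$. Consider the real measure with masses $\mu_i$ at the points $t_i$, and with densities $P_i$ on $(t_i,t_{i+1})$ which are polynomials of degree at most $m$ (zero if $m=-1$).
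\begin{enumerate}
\item If its moments of order less than $N_m$ vanish, then it is zero.
\item If it is nonzero and its moments of order less than $N_m-1$ vanish, then some $\mu_i\ne0$. If in addition $m\ge0$, then some $P_i\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
A measure with at most $K$ atoms and no density is zero if its first $K$ moments vanish. This settles the case $m=-1$. It also gives the last assertion of (2), since $N_m-1\ge K$ for $m\ge0$.

Let $m\ge0$. Take a polynomial $q$ with simple zeros at $t_1$, at $t_K$, and at the sign changes of each $P_i$ in $(t_i,t_{i+1})$. At each of $t_2,\dots,t_{K-1}$ give it a simple or a double zero, chosen so that $qP_i\ge0$ on all the intervals. Its degree is at most
\[
(K-1)m+2+2(K-2)=N_m-1 .
\]
Under the assumption of (1), integrating $q$ shows that all $P_i$ vanish. Then all $\mu_i$ vanish too.

If all $\mu_i=0$, the zeros at $t_1,t_K$ and the double zeros can be omitted. The degree is then at most $(K-1)m+K-2<N_m-1$. This proves the first assertion of (2).
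\end{proof}

\end{document}
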